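\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\RR{\mathbb R}
\def\HH{\mathbb H}
\def\T{{\mathcal T}}
\def\a{\alpha}
\def\s{\sigma}
\def\L{\Lambda}
\def\ep{\epsilon}
\def\dd{\partial}
\def\mul{\stackrel{.}{\asymp}}
\def\add{\stackrel{\mbox{\tiny $+$}}{\asymp}}
\def\precadd{\stackrel{\mbox{\tiny $+$}}{\prec}}
\def\succadd{\stackrel{\mbox{\tiny $+$}}{\succ}}
\def\precmul{\stackrel{.}{\prec}}
\def\succmul{\stackrel{.}{\succ}}
\def\Teich{Teichm\"uller\ }
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\renewcommand{\theintrothm}{\Alph{introthm}}

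\title[Sharp comparison of Teichm\"uller and Lipschitz metrics]
{Sharp Comparison Between Teichm\"uller and Lipschitz Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\noindent
Two points $\s,\tau$ in the \Teich space $\T(S)$ of a surface of finite
type can be compared through the least dilatation $K(\s,\tau)$, or through
the least Lipschitz constant $\L(\s,\tau)$, of a map from $\s$ to $\tau$.
By theorems of Kerckhoff \cite{Ker80} and Thurston \cite{Thu}, both are
suprema over simple closed curves:
\begin{equation}\label{eqn:ratios}
K(\s,\tau)=\sup_\a\frac{\Ext_\tau(\a)}{\Ext_\s(\a)},\qquad
\L(\s,\tau)=\sup_\a\frac{l_\tau(\a)}{l_\s(\a)}.
\end{equation}
Thurston also showed that $\L\geq1$, and that the second supremum is
unchanged if $\a$ ranges over all closed geodesics. We normalize the
\Teich and Lipschitz metrics as Choi and Rafi \cite{CR} do:
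\begin{align*}
d_\T(\s,\tau)&=\tfrac12\log K(\s,\tau),\\
d_L(\s,\tau)&=\log\max\{\L(\s,\tau),\L(\tau,\s)\}.
\end{align*}
The inequality $\L\leq K$ of Sorvali \cite{Sor} and Wolpert \cite{Wol}
gives $d_L\leq 2d_\T$.

Let $\T_\ep(S)$ be the $\ep$--thick part of $\T(S)$, where every closed
geodesic has length at least $\ep$. Choi and Rafi proved that
$|d_\T-d_L|$ is bounded on $\T_\ep(S)$, while in the thin part $d_L$ can
tend to zero as $d_\T$ tends to infinity. Later, Alessandrini, Liu,
Papadopoulos and Su \cite{ALPS} showed that the metrics are bi-Lipschitz
on $\T_\ep(S)$, and Liu and Su \cite{LS} that they differ by a bounded
amount on moduli space. Lenzhen, Rafi and Tao \cite{LRT} extended to all of
$\T(S)$ the estimate in \cite{CR} of $\L$ by short markings. The constants
in these results depend on $S$, and on $\ep$ where it appears, in an
unspecified way.

In this paper, we determine how the comparison depends on both $S$ and
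$\ep$. A single inequality bounds $d_\T$ at small and large distances
alike.

\begin{introthm}\label{thm:thick}
There is an absolute constant $C$ with the following property. Let $S$ be
of finite type, let $0<\ep\leq1/4$ and put $N=|\chi(S)|/\ep$. Then for all
$\s,\tau\in\T_\ep(S)$,
\begin{align}
\label{eqn:A1}\sinh d_\T(\s,\tau)&\leq C\,\log N\,\sinh d_L(\s,\tau),\\
\label{eqn:A2}d_L(\s,\tau)&\leq d_\T(\s,\tau)+\tfrac12\log N+C.
\end{align}
\end{introthm}

Both inequalities are sharp on every surface, and the first is sharp at
every distance.

\begin{introthm}\label{thm:sharp}
There are absolute constants $c,C,\ep_0>0$ such that the following holds
for every $S$ of finite type and every $\ep\leq\ep_0$. For each $d>0$
there are $\s,\tau\in\T_\ep(S)$ with
$$d_L(\s,\tau)=d,\qquad \sinh d_\T(\s,\tau)\geq c\,\log N\,\sinh d.$$
There are also $\s,\tau\in\T_\ep(S)$ with
$d_L(\s,\tau)\geq d_\T(\s,\tau)+\frac12\log N-C$.
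\end{introthm}

Together, these give the best constants in the theorems of \cite{CR} and
\cite{ALPS}.

\begin{introcor}\label{cor:best}
For $\ep\leq\ep_0$, the suprema over pairs of distinct points of
$\T_\ep(S)$ satisfy
\begin{gather*}
\sup\,(d_L-d_\T)=\tfrac12\log N+O(1),\qquad
\sup\,(d_\T-d_L)=\log\log N+O(1),\\
c\log N\leq\sup\, d_\T/d_L\leq C\log N,
\end{gather*}
where all constants are absolute.
\end{introcor}

Taking $d=(\log N)^{-1/2}$ in Theorem~\ref{thm:sharp}, we also see exactly
when the divergence found by Choi and Rafi occurs. For $\ep_n\leq\ep_0$,
there are pairs in $\T_{\ep_n}(S_n)$ with $d_L\to0$ and $d_\T\to\infty$ if
and only if $|\chi(S_n)|/\ep_n\to\infty$. Papadopoulos and Su
\cite[Question 5.1]{PS} asked how the comparison of the \Teich norm with
Thurston's asymmetric norm depends on $\ep$. The last line of
Corollary~\ref{cor:best} answers the analogous question for $d_L$; we do
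not treat the asymmetric norm.

Inequality~\eqref{eqn:A1} comes from an estimate that needs no thickness
assumption. Let $\sys(\s)$ be the infimum of the lengths of closed
geodesics, and let $\inj(\s)$ be the \emph{supremum} of the injectivity
radius over all points. Define the \emph{width} of $\s$ by
$$w(\s)=\max\Big\{1,\ \log\frac1{\sys(\s)},\ \inj(\s)\Big\}.$$

\begin{introthm}\label{thm:global}
There is an absolute constant $C$ such that, for every $S$ of finite type
and all $\s,\tau\in\T(S)$,
\begin{align*}
\sinh d_\T(\s,\tau)&\leq C\sqrt{w(\s)\,w(\tau)}\ \sinh d_L(\s,\tau),\\
K(\s,\tau)&\leq C\,w(\s)\,w(\tau)\,\L(\s,\tau)\,\L(\tau,\s).
\end{align*}
\end{introthm}

The width is the correct factor at each individual point, even when $S$
has infinite type. In that case we fix a complete hyperbolic structure
whose limit set is the whole circle, let $\T(S)$ be the space of its
quasiconformal deformations, and define $\L$ by \eqref{eqn:ratios} using
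all closed geodesics.

\begin{introthm}\label{thm:local}
There are absolute constants $c,C>0$ such that, for $S$ of finite or
infinite type and every $\s\in\T(S)$,
$$c\,w(\s)\leq\limsup_{d_\T(\s,\tau)\to0}\frac{d_\T(\s,\tau)}{d_L(\s,\tau)}
\leq C\,w(\s).$$
Moreover, the following are equivalent: $d_\T$ and $d_L$ define the same
topology on $\T(S)$; the identity map between them is a locally
bi-Lipschitz homeomorphism; $w(\s)<\infty$.
\end{introthm}

The question of whether the two topologies agree goes back to Sorvali
\cite{Sor}. Shiga \cite{Shi} showed that they can differ, and that they
agree if there is a pants decomposition with lengths bounded above and
below. Kinjo \cite{Kin18} proved that bounded geometry makes the metrics
locally bi-Lipschitz, so the sufficiency of $w<\infty$ is due to her.
Conditions under which the topologies differ, such as the presence of
arbitrarily short geodesics, were given by Liu, Sun and Wei \cite{LSW} and
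by Kinjo \cite{Kin11}. What Theorem~\ref{thm:local} adds is the size of the
constant and the full converse.

Our method is to compare each metric with the cross-ratio distortion of
the boundary map. That lengths determine cross-ratios is classical (see
\cite{Sor,Ota}). The point of Section~\ref{sec:lip} is that the loss in
doing so is only linear in the width. In Section~\ref{sec:teich} we pass
from cross-ratios to $d_\T$. There we use a bound of Gardiner, Hu and Lakic
\cite{GHL} on earthquake measures, and the idea of absorbing a twist into a
grafted cylinder, which we take from the complex earthquakes of McMullen
\cite{McM} and of Epstein, Marden and Markovic \cite{EMM}.
Section~\ref{sec:thick} proves Theorem~\ref{thm:thick}, whose easier half
\eqref{eqn:A2} is a uniform version of familiar comparisons between
extremal and hyperbolic length \cite{Mas,Min}. The lower bounds are in
Section~\ref{sec:wide}.

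\subsection{Notation}
We always assume that $\T(S)$ is not a point. We write $f\precmul g$ for
$f\leq Cg$ and $f\precadd g$ for $f\leq g+C$, and use $\mul$ and $\add$ for
the two-sided relations. These symbols are those of \cite{CR}, but here
\emph{every implied constant is absolute}; in particular, none depends on
$S$. The same holds for $O(\cdot)$ and for the letters $c,C$, whose values
may change from line to line. A constant that depends on a parameter
$\delta$ is written $C_\delta$. For hyperbolic trigonometry and the collar
lemma see \cite{Bus}, and for the basic theory of quasiconformal maps see
\cite{Leh}.

\section{Cross-ratios in the Lipschitz metric}\label{sec:lip}
\noindent
In this section $S$ has finite or infinite type, $\s=\HH^2/\Gamma$, and
$w=w(\s)$ is finite. Let $h:\dd\HH^2\to\dd\HH^2$ be the boundary map of a
lift of the change of marking from $\s$ to $\tau$. For a quadruple
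$Q=(x_1,x_2,x_3,x_4)$ in positive cyclic order on $\dd\HH^2$, put
$$\beta(Q)=\log\frac{|x_2-x_3|\,|x_4-x_1|}{|x_1-x_2|\,|x_3-x_4|}.$$
This is M\"obius invariant, and it increases when the arcs $[x_2,x_3]$ and
$[x_4,x_1]$ are enlarged. The geodesics $x_1x_3$ and $x_2x_4$ cross at the
\emph{center} of $Q$. If $\theta$ is the angle there between the rays to
$x_3$ and $x_4$, then
\begin{equation}\label{eqn:angle}
\beta(Q)=\log\frac{1+\cos\theta}{1-\cos\theta}.
\end{equation}
The \emph{cross-ratio norm} of $h$ is
$$\|h\|=\sup\{\,|\beta(hQ)| : \beta(Q)=0\,\}.$$
It is finite because $h$ has a quasiconformal extension. Our goal is the
following estimate.

\begin{proposition}\label{prop:main}
We have
$$\|h\|\precmul w(\s)\,\big(1+\L(\s,\tau)\big)\min\{1,d_L(\s,\tau)\}.$$
\end{proposition}

\subsection{Closed geodesics with prescribed endpoints}
If a maximal parabolic subgroup of $\Gamma$ is normalized to be generated
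by $z\mapsto z+1$, we call $\{\operatorname{Im}z>1\}$ its \emph{cusp
horoball}. These horoballs are pairwise disjoint, and lifts of simple
closed geodesics avoid them. A point of $\HH^2$ is \emph{non-cuspidal} if
it lies in none of them.

\begin{lemma}\label{lem:twoloops}
If $x$ is non-cuspidal, then $\Gamma$ contains two non-commuting elements
that move $x$ by at most $11w$.
\end{lemma}

\begin{proof}
Otherwise, all elements that move $x$ by at most $11w$ lie in one maximal
cyclic subgroup $G$. Travel a distance $11w/4$ from $x$, directly away from
the axis or the parabolic fixed point of $G$, to a point $y$. Elements
outside $G$ move $y$ by more than $11w/2$.

Let $g\in G$ be non-trivial. If $g$ is hyperbolic, its translation length
$l$ is at least $e^{-w}$, so
$$\sinh\frac{d(y,gy)}2\geq\sinh\frac l2\,\cosh\frac{11w}4
\geq\frac{e^{7w/4}}4>\sinh w.$$
If $g$ is parabolic, then $\operatorname{Im}y\leq e^{-11w/4}$ in the above
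normalization, and
$\sinh(d(y,gy)/2)\geq 1/(2\operatorname{Im}y)>\sinh w$. Hence the
injectivity radius at $y$ exceeds $w$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:endpoints}
Let $x$ be non-cuspidal, and let $U,V\subset\dd\HH^2$ be disjoint open
arcs, each subtending an angle at least $\delta>0$ at $x$. Then $\Gamma$
contains a hyperbolic element of translation length at most $C_\delta w$
with attracting fixed point in $U$ and repelling fixed point in $V$.
\end{lemma}

\begin{proof}
It is enough to find $g_U\in\Gamma$ with
\begin{equation}\label{eqn:pingpong}
d(x,g_Ux)\leq C_\delta w,\qquad g_U^{\pm1}(\dd\HH^2\setminus U)\subset U,
\end{equation}
and likewise $g_V$. Indeed, $g_Ug_V$ then maps the complement of $V$ into
$U$, and its inverse maps the complement of $U$ into $V$, so it is the
required element.

Let $T$ be a large number, to be chosen below. Consider the arc of the
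circle of radius $T$ about $x$ that lies in the direction of the middle
third of $U$. A horoball not containing $x$ meets this circle in an angle
of at most $2\arccos\tanh(T/2)$. The arc is connected and the cusp
horoballs are open and disjoint. Therefore, once $T$ is large in terms of
$\delta$, the arc contains a non-cuspidal point $y$. Let $a,b$ be the
elements given by Lemma~\ref{lem:twoloops} at $y$. We claim that one of
them, say $g$, satisfies
\begin{equation}\label{eqn:turn}
d(x,gx)\geq 2T-Cw.
\end{equation}

To see this, put $y=i$ and $x=ie^T$ in the upper half-plane, and lift $a,b$
to $SL_2(\RR)$. The squares of the entries of $a$ add up to
$2\cosh d(y,ay)$, and similarly for $b$. So all entries are bounded by
$E=e^{6w}$. Let $\eta=\max\{|a_{21}|,|b_{21}|\}$ and $q=[a,b]$. The entries
of $q$ are homogeneous quartic polynomials in those of $a,b$, and so is
$$\tr[a,b]-2=-\det(ab-ba).$$
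This last polynomial and $q_{21}$ both vanish when $a_{21}=b_{21}=0$. Hence
the entries of $q$ are $O(E^4)$, while $q_{21}$ and $\tr q-2$ are
$O(\eta E^3)$. The same identity for the pair $q,a$ gives
$\tr[q,a]-2=O(\eta E^{15})$. Since $\Gamma$ is a torsion-free Fuchsian
group, $a$ and $b$ freely generate a free group, and so $\langle q,a\rangle$
is non-elementary. By J{\o}rgensen's inequality \cite{Jor},
$$1\leq|\tr^2q-4|+|\tr[q,a]-2|\precmul\eta E^{15}.$$
Thus $\eta\geq e^{-Cw}$. As $2\cosh d(x,gx)\geq g_{21}^2e^{2T}$, the claim
follows.

We also have $d(y,g^{\pm1}x)\leq T+11w$. With \eqref{eqn:turn}, this gives
$$p_\pm:=\tfrac12\big[d(x,y)+d(x,g^{\pm1}x)-d(y,g^{\pm1}x)\big]\geq T-Cw.$$
By the half-angle formula for hyperbolic triangles, the angle $\phi_\pm$ at
$x$ between $y$ and $g^{\pm1}x$ satisfies
$\sin(\phi_\pm/2)\leq e^{-p_\pm}$. Now use the disk model with $x=0$. The
isometric circle of $g^{\mp1}$ has its center in the direction of
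$g^{\pm1}x$ and has radius $1/\sinh(d(x,gx)/2)$. So if $T=Cw+C_\delta$ with
sufficiently large constants, the closed disks bounded by the two isometric
circles meet $\dd\HH^2$ inside $U$. Each of $g^{\pm1}$ maps the exterior of
one of these disks into the other. Since $d(x,gx)\leq2T+11w$, the element
$g_U=g$ satisfies \eqref{eqn:pingpong}.
\end{proof}

\subsection{The cross-ratio of two axes}
Write $a^-,a^+$ for the repelling and attracting fixed points of a
hyperbolic element $a$.

\begin{lemma}\label{lem:axes}
Let $P\geq5$, and let $a,b\in\Gamma$ be hyperbolic with translation lengths
at most $P$. Suppose $Q=(a^-,b^-,a^+,b^+)$ is in positive cyclic order and
$|\beta(Q)|\leq1$. Then
$$|\beta(hQ)|\leq8P\,\L(\s,\tau).$$
If $d_L(\s,\tau)\leq1/9$, then also
$$|\beta(hQ)-\beta(Q)|\precmul P\,d_L(\s,\tau).$$
\end{lemma}

\begin{proof}
Let $2A,2B,2D_\pm$ be the translation lengths of $a,b,ab^{\pm1}$. After
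replacing $a,b$ by positive powers, we may assume $A,B\in[P,2P]$. With
$\theta$ as in \eqref{eqn:angle}, multiplying matrices gives
\begin{align}
\label{eqn:product}\cosh D_\pm&=\cosh A\cosh B\pm\sinh A\sinh B\cos\theta,\\
\label{eqn:commutator}\tr[a,b]&=2-4\sinh^2A\,\sinh^2B\,\sin^2\theta.
\end{align}
The points of $hQ$ are the fixed points of the corresponding elements for
$\tau$. So the same formulas hold for the corresponding quantities
$A',B',D'_\pm,\theta'$.

The commutator is not elliptic, so \eqref{eqn:commutator} implies
$\sinh A'\sinh B'\sin\theta'\geq1$. Hence
$$|\beta(hQ)|\leq\log\frac4{\sin^2\theta'}\leq2(A'+B')\leq8P\,\L(\s,\tau).$$

For the second statement, subtract $\cosh(A-B)$ from \eqref{eqn:product}:
$$\sinh A\sinh B\,(1\pm\cos\theta)
=2\sinh\frac{D_\pm+A-B}2\,\sinh\frac{D_\pm-A+B}2.$$
By \eqref{eqn:angle}, $\beta(Q)$ is therefore a signed sum of four terms
$\log\sinh X$, where $X$ runs over the four arguments on the right. Since
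$|\beta(Q)|\leq1$, we have $|\cos\theta|\leq1/2$, and \eqref{eqn:product}
gives
$$A+B-3\leq D_\pm\leq A+B.$$
Thus each $X$ is at least $P-3/2$. On passing from $\s$ to $\tau$, it
changes by at most $4P(e^{d_L}-1)\leq P/2$, and so it remains at least $1$.
The function $\log\sinh$ is $2$--Lipschitz on $[1,\infty)$, and the lemma
follows.
\end{proof}

\subsection{Proof of the cross-ratio estimate}
We approximate an arbitrary quadruple by the endpoints of two axes. The
error turns out to be a small fraction of $\|h\|$ itself, so that a fixed
accuracy suffices however small $d_L$ is.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Write $M=\|h\|$ and $\L=\L(\s,\tau)$. We are free to change coordinates by
M\"obius maps in the domain and the range, and we always arrange that $h$
fixes $0,1,\infty$. Put $u(x)=h(x)-x$, so that $|u|\leq1$ on $[0,1]$. For
any quadruple,
\begin{equation}\label{eqn:Delta}
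\Delta(Q):=\beta(hQ)-\beta(Q)
=\sum\pm\log\Big(1+\frac{u(x_i)-u(x_j)}{x_i-x_j}\Big),
\end{equation}
where the sum is over the cyclically consecutive pairs not containing
$\infty$.

We first note that if $M\leq1/4$, then
\begin{equation}\label{eqn:holder}
|u(x)-u(y)|\precmul M\,|x-y|^{1/2}\qquad\text{for }x,y\in[0,1].
\end{equation}
Indeed, $\beta(x-t,x,x+t,\infty)=0$, so the images of the two halves of any
interval have lengths in ratio at most $e^M$. For a dyadic interval
$I\subset[0,1]$ of length $2^{-n}$, it follows that
$e^{-nM}\leq|h(I)|/|I|\leq e^{nM}$. Hence
$$\big|\,|h(I)|-|I|\,\big|\leq2^{-n}nMe^{n/4}\precmul M\,2^{-n/2}.$$
The interval between $x$ and $y$ is a union of non-overlapping dyadic
intervals, at most two of each length. Summing over these gives
\eqref{eqn:holder}.

Now let $0<\delta\leq\delta_0$, where $\delta_0\leq1/32$ is a small
absolute constant. Let $Q$ be a quadruple with $\beta(Q)=0$ and center $o$.

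\smallskip
\emph{Case 1: $o$ lies in a cusp horoball at depth at least
$\log(1/\delta)$.} Normalize the parabolic generator to be $z\mapsto z+1$
in both the domain and the range. Then $u$ is $1$--periodic and
$\operatorname{Im}o\geq1/\delta$. An interval of length $s$ subtends an
angle at most $2s\delta$ at $o$, so the finite points of $Q$ are at least
$\pi/(4\delta)$ apart. By \eqref{eqn:Delta} and \eqref{eqn:holder},
\begin{equation}\label{eqn:deep}
|\beta(hQ)|\precmul\delta\sup|u|\precmul\delta\min\{1,M\}.
\end{equation}

\smallskip
\emph{Case 2: $o$ is within $\log(1/\delta)$ of a non-cuspidal point $x$.}
Normalize so that $Q=(\frac18,\frac38,\frac48,\frac78)$. An interval of
length $\delta$ with an endpoint in $Q$ subtends an angle
$\succmul\delta$ at $o$, and hence an angle $\succmul\delta^2$ at $x$. By
Lemma~\ref{lem:endpoints}, we can move each point of $Q$ by less than
$\delta$, in whichever direction we wish, so as to obtain the fixed points
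of two elements of translation length at most $C_\delta w$. Do this once
enlarging $[x_2,x_3]$ and $[x_4,x_1]$, and once shrinking them. The
resulting quadruples $Q^+,Q^-$ satisfy
$$\beta(hQ^-)\leq\beta(hQ)\leq\beta(hQ^+),\qquad
|\beta(Q^\pm)|\leq C\delta\leq1.$$
By Lemma~\ref{lem:axes}, $|\beta(hQ)|\leq C_\delta w\L$. Taking
$\delta=\delta_0$ in both cases, we obtain
$$M\precmul w\,(1+\L).$$
This proves the proposition when $d_L\geq1/9$.

\smallskip
Suppose $d_L\leq1/9$. In Case 2, Lemma~\ref{lem:axes} gives
$|\Delta(Q^\pm)|\leq C_\delta w\,d_L$, and so
\begin{equation}\label{eqn:rough}
|\beta(hQ)|\leq C\delta+C_\delta w\,d_L.
\end{equation}
By \eqref{eqn:holder}, there is an absolute $m_0\in(0,1/4]$ such that, if
$M\leq m_0$, the difference quotients in \eqref{eqn:Delta} for $Q$ and for
$Q^+$ are at most $1/2$ in absolute value. Here we use that their
denominators are at least $1/16$ in absolute value. Again by
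\eqref{eqn:holder}, corresponding quotients differ by $O(M\delta^{1/2})$.
Thus $|\Delta(Q)-\Delta(Q^+)|\precmul M\delta^{1/2}$, and
\begin{equation}\label{eqn:fine}
|\beta(hQ)|\leq C\delta^{1/2}M+C_\delta w\,d_L.
\end{equation}
If $M>m_0$, then \eqref{eqn:fine} follows from \eqref{eqn:rough}. In Case 1
it follows from \eqref{eqn:deep}. So \eqref{eqn:fine} holds for every $Q$
with $\beta(Q)=0$, with $C$ independent of $\delta$. Fix $\delta$ so that
$C\delta^{1/2}\leq1/2$ and take the supremum over $Q$. Since $M$ is finite,
we conclude that $M\precmul w\,d_L$.
\end{proof}

\section{Cross-ratios in the Teichm\"uller metric}\label{sec:teich}
\noindent
We now bound $d_\T$ in terms of $\|h\|$ and $\|h^{-1}\|$, and deduce
Theorem~\ref{thm:global}. The first two lemmas are standard consequences of
quasiconformal theory and hold for $S$ of any type.

\begin{lemma}\label{lem:width}
If $K(\s,\tau)\leq K$, then $w(\tau)\leq C_K\,w(\s)$.
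\end{lemma}

\begin{proof}
The Sorvali--Wolpert inequality gives $\sys(\tau)\geq\sys(\s)/K$. A
$K$--quasiconformal homeomorphism of $\HH^2$ is a quasi-isometry with
constants depending only on $K$. Applied to an equivariant one, this gives
$\inj(\tau)\leq C_K(1+\inj(\s))$.
\end{proof}

\begin{lemma}\label{lem:small}
If $\|h\|\leq1/6$, then $\sinh d_\T(\s,\tau)\leq4\|h\|$.
\end{lemma}

\begin{proof}
Normalized to fix $\infty$, the map $h$ is $e^{\|h\|}$--quasisymmetric. By
Beurling and Ahlfors \cite{BA}, it has an $e^{2\|h\|}$--quasiconformal
extension, whose Beltrami coefficient thus has norm at most $\|h\|$. This
extension need not be equivariant. However, its image $\varphi$ under the
Bers embedding depends only on $h$, and so is $\Gamma$--invariant. By the
K\"uhnau--Lehto inequality, $\varphi$ has hyperbolic supremum norm at most
$6\|h\|<2$. The Ahlfors--Weill section then represents $\tau$ by a
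$\Gamma$--invariant Beltrami coefficient of norm at most $3\|h\|$ (see
\cite[Chapters II and V]{Leh}). Hence
$\tanh d_\T(\s,\tau)\leq3\|h\|\leq1/2$, which implies the lemma.
\end{proof}

For the rest of this section $S$ has finite type. Let $\mu=t\gamma$ be a
simple closed curve with a weight $t>0$. Its \emph{Thurston norm}
$\|\mu\|_\s$ is $t$ times the largest number of lifts of the $\s$--geodesic
$\gamma$ that cross a geodesic arc of length $1$. The \emph{grafted surface}
$\Gr_\mu\s\in\T(S)$ is obtained by cutting $\s$ along $\gamma$ and
inserting a flat cylinder of height $t$. We use three known facts.

\begin{enumerate}
\item[(a)] The surfaces obtained from $\s$ by a left twist along one simple
closed geodesic are dense in $\T(S)$. This follows from Thurston's
earthquake theorem, the continuity of earthquakes and the density of
weighted curves among measured laminations \cite{Ker83,Thu86}.
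\item[(b)] If $\tau$ is obtained from $\s$ by twisting a distance $t$ along
$\gamma$, to the left or to the right, then $\|t\gamma\|_\s\precmul\|h\|$.
This holds for every earthquake of $\HH^2$ \cite{GHL}; see also \cite{Hu}.
\item[(c)] If $\|\mu\|_\s\leq1/2$, then $K(\s,\Gr_\mu\s)\precmul1$.
\end{enumerate}

To obtain (c), bend $\HH^2\subset\HH^3$ along the lift of $\mu$. By
\cite[Theorem 4.2]{EMM}, a plane bent along a measured lamination of norm
at most $0.73$ is embedded and bounded by a quasicircle. It is then the
dome of one of the complementary domains $\Omega$, that is, the boundary of
the convex hull of the complement of $\Omega$. The quotients of the dome
and of $\Omega$ by the bent group are $\s$ and $\Gr_\mu\s$ (see
\cite[\S2]{McM}). The theorem of Sullivan and Epstein--Marden \cite{EM}
provides a $K_0$--quasiconformal map from $\Omega$ to its dome, with $K_0$
absolute, which extends to the identity on $\dd\Omega$ and commutes with
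all M\"obius maps preserving $\Omega$. This gives (c). Both theorems are
also proved, with better constants, in \cite{BCY}.

\begin{lemma}\label{lem:graft}
If $\tau$ is obtained from $\s$ by a twist along a simple closed geodesic,
then $\sinh^2d_\T(\s,\tau)\precmul\|h\|\,\|h^{-1}\|$.
\end{lemma}

\begin{proof}
If the smaller of the two norms is at most $1/6$, apply
Lemma~\ref{lem:small} to it. Otherwise, let the twist have distance $t$
along $\gamma$, and put
$$\mu=t\gamma,\qquad s=c/\|h\|,\qquad s'=c/\|h^{-1}\|.$$
The opposite twist takes $\tau$ to $\s$. So by (b), we can choose the
absolute constant $c$ so that $s,s'\leq1$ and so that $\|s\mu\|_\s$ and
$\|s'\mu\|_\tau$ are at most $1/2$. By (c),
$$K(\s,\tau)\precmul K(\Gr_{s\mu}\s,\Gr_{s'\mu}\tau).$$
The complements of $\gamma$ in $\s$ and in $\tau$ are isometric. Extend
this isometry over the grafted cylinders by the affine map
$$(x,y)\mapsto\Big(x\pm\frac ys,\ \frac{s'}s\,y\Big),\qquad0\leq y\leq st,$$
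which shifts one boundary circle by exactly $t$ relative to the other. With
the appropriate sign, this is a map $\Gr_{s\mu}\s\to\Gr_{s'\mu}\tau$ that
respects the markings. Its dilatation $K$ satisfies
$$K+\frac1K=\frac{1+s^2+s'^2}{ss'}\leq\frac3{ss'}.$$
Therefore $\sinh^2d_\T(\s,\tau)\leq K(\s,\tau)\precmul\|h\|\,\|h^{-1}\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
For a pair as in Lemma~\ref{lem:graft}, apply Proposition~\ref{prop:main}
to $h$ and to $h^{-1}$. Since $\L\geq1$, we get
\begin{equation}\label{eqn:master}
\sinh^2d_\T\precmul
w(\s)\,w(\tau)\,\L(\s,\tau)\,\L(\tau,\s)\,\min\{1,d_L\}^2.
\end{equation}
By (a), the continuity of $\L$ and Lemma~\ref{lem:width}, this holds for
all pairs, with a larger absolute constant. The first inequality of the
theorem follows because $e^{d}\min\{1,d\}\precmul\sinh d$ for $d\geq0$. The
second follows because $K\leq2+4\sinh^2d_\T$.
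\end{proof}

\section{The thick part}\label{sec:thick}
\noindent
Here $S$ has finite type and $\ep\leq1/4$. To prove
Theorem~\ref{thm:thick}, we need one estimate for extremal length with a
constant that does not depend on $S$.

\begin{lemma}\label{lem:ext}
If $\s\in\T_\ep(S)$ and $\a$ is a simple closed geodesic, then
$\Ext_\s(\a)\precmul l_\s(\a)^2/\ep$.
\end{lemma}

\begin{proof}
Let $l=l_\s(\a)$. If $l\leq1$, the standard collar of $\a$ has modulus
$\succmul1/l$, so $\Ext_\s(\a)\precmul l\leq l^2/\ep$.

Suppose $l\geq1$. Let $V$ be the $1$--neighborhood of the core in the
annular cover associated to $\a$, and let $n$ be the largest number of
points of $V$ over one point of $S$. A fundamental domain for $V$ in
$\HH^2$ is a union of $O(l)$ sets of diameter less than the Margulis
constant. If $z$ lies in one of these sets, then all $g\in\Gamma$ with $gz$
in the same set belong to one cyclic group. If this group is hyperbolic,
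there are $O(1/\ep)$ such elements. If it is parabolic there are $O(1)$,
since $z$ is within distance $1$ of a non-cuspidal point. Hence
$n\precmul l/\ep$.

Now let $\rho$ be the density of a conformal metric with respect to $\s$,
and let $l_\rho(\a)$ be the infimum of the $\rho$--lengths of closed curves
homotopic to $\a$. The curves in $V$ equidistant from the core project to
such curves. Integrating over them and using the Cauchy--Schwarz
inequality, we find
$$4\,l_\rho(\a)^2\leq\Big(\int_V\rho\,dA\Big)^2
\leq\area(V)\cdot n\cdot\area_\rho(S).$$
As $\area(V)\mul l$, this gives
$\Ext_\s(\a)\precmul nl\precmul l^2/\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
An embedded disk of radius $R$ has area
$2\pi(\cosh R-1)\leq2\pi|\chi(S)|$, so $R\leq\log(4|\chi(S)|)\leq\log N$.
Thus $w\leq\log N$ on $\T_\ep(S)$, and \eqref{eqn:A1} follows from
Theorem~\ref{thm:global}.

For a simple closed geodesic $\a$, use the hyperbolic metric in the
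definition of $\Ext_\tau(\a)$, and then apply \eqref{eqn:ratios} and
Lemma~\ref{lem:ext}:
$$l_\tau(\a)^2\leq2\pi|\chi(S)|\Ext_\tau(\a)
\precmul N\,K(\s,\tau)\,l_\s(\a)^2.$$
Hence $\L(\s,\tau)^2\precmul NK(\s,\tau)$. The same bound holds for
$\L(\tau,\s)$, and \eqref{eqn:A2} follows.
\end{proof}

\begin{remark}
Inserting the bound for $\L(\tau,\s)$ into the second inequality of
Theorem~\ref{thm:global} gives an estimate for Thurston's asymmetric
distance as well. For $\s,\tau\in\T_\ep(S)$,
$$|\log\L(\s,\tau)-d_\T(\s,\tau)|\precadd\tfrac12\log N+2\log\log N.$$
\end{remark}

\section{Comparison on a wide region}\label{sec:wide}
\noindent
A deformation that takes place in the middle of a wide collar or a large
disk changes lengths by a small proportion, because a geodesic must be long
to reach it. All our lower bounds for $d_\T/d_L$ come from this.

\subsection{Collars and disks}
In this subsection $S$ may have any type. The first deformation is the
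twist used in \cite{CR}. We estimate its dilatation by means of a
quadrilateral, as in \cite{Mat}, so that the constants are absolute.

\begin{lemma}\label{lem:twist}
Let $\gamma$ be a simple closed geodesic of $\s$ whose distinct lifts are
at distance at least $R>0$ from one another. Let $\s_t$ be obtained by
twisting a distance $t>0$ along $\gamma$. Then
$$e^{d_L(\s,\s_t)}-1\leq t/R,\qquad e^{d_\T(\s,\s_t)}-1\succmul t.$$
\end{lemma}

\begin{proof}
The twist changes the length of a closed geodesic $\a$ by at most
$t\,i(\a,\gamma)$. In both metrics $\gamma$ has an embedded collar of total
width $R$, so both lengths are at least $R\,i(\a,\gamma)$. This proves the
first inequality.

For the second, let the imaginary axis be a lift of $\gamma$. After a
reflection if necessary, we may assume that the lifted twist is the
identity on the complementary region adjacent to this axis on the negative
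side, and is $z\mapsto e^tz$ on the region adjacent on the positive side.
All other lifts of $\gamma$ shear in the same sense, so each of them moves
the boundary points behind it in the increasing direction. Thus $h$ fixes
$0$ and $\infty$, and
$$-1\leq h(-1)<0,\qquad h(e^{-t/2})\geq e^{t/2}.$$
Let $m(\lambda)$ be the modulus of the upper half-plane with vertices
$-1,0,\lambda,\infty$, taken so as to increase with $\lambda$. Then
$m(1/\lambda)=1/m(\lambda)$, and $m(\lambda)\geq1+c\log\lambda$ for
$\lambda\geq1$ \cite{BA}. Therefore
\begin{equation*}
K(\s,\s_t)\geq\frac{m(e^{t/2})}{m(e^{-t/2})}\geq(1+ct/2)^2.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:disk}
There is an absolute constant $R_0$ with the following property. If $\s$
has a point of injectivity radius at least $R\geq R_0$, then there is a
continuous path $\s_t$, $0\leq t\leq1/32$, starting at $\s$, such that
$$d_L(\s,\s_t)\precmul t/R,\qquad d_\T(\s,\s_t)\geq t/16.$$
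\end{lemma}

\begin{proof}
Use the disk model, with $0$ lying over the given point, and let
$B=\{|z|<1/2\}$. Let $\nu$ be the $\Gamma$--invariant Beltrami differential
that equals $1$ on $B$ and vanishes outside $\Gamma B$. Define $\s_t$ by
the coefficient $t\nu$. If $R_0$ is large, the other translates of $B$ lie
so close to the unit circle that their total Euclidean area is less than
$\pi/8$. Hence $|\int\nu\,dx\,dy|\geq\pi/8$.

For a Beltrami coefficient $\mu$ on the disk, extended by zero, write the
normalized solution of the Beltrami equation as $z+b(\mu)/z+\cdots$ near
$\infty$. The function $b$ is holomorphic, and $|b|\leq1$ by the area
theorem. So $|b(\mu)|\leq\|\mu\|_\infty$ by the Schwarz lemma. Since the
limit set is the whole circle, coefficients that represent the same point
of $\T(S)$ have the same value of $b$. The derivative of $b(t\nu)$ at $t=0$
is $\frac1\pi\int\nu\,dx\,dy$, and all its Taylor coefficients are bounded
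by $1$. Thus
$$\tanh d_\T(\s,\s_t)\geq|b(t\nu)|\geq t/8-2t^2\geq t/16.$$

Next, fix $s\in[0,1/32]$. The map with coefficient $s\nu$ is a
quasi-isometry of $\HH^2$ with absolute constants. So the image $\mathcal O$
of the orbit of $0$ is $R'$--separated, where $R'\mul R$ and $R'\geq4$. The
velocity of the path at time $s$ is represented by a Beltrami differential
$\nu_s$ with $|\nu_s|\leq2$, supported within a bounded distance of
$\mathcal O$. Take a hyperbolic element $a$ of the group of $\s_s$, and
normalize it to be $z\mapsto e^lz$ in the upper half-plane. Let $r(z)$ be
the distance from $z$ to its axis. By Gardiner's formula \cite{Gar},
$$\Big|\frac{dl}{ds}\Big|
=\frac2\pi\Big|\operatorname{Re}\int_{\HH^2/\langle a\rangle}
\frac{\nu_s}{z^2}\,dx\,dy\Big|
\leq\frac2\pi\int_{\HH^2/\langle a\rangle}\frac{|\nu_s|\,dA}{\cosh^2r}
\precmul\sum_{p\in\mathcal O/\langle a\rangle}e^{-2r(p)}.$$
The points of $\mathcal O$ with $r<R'/4$ project to points of the axis that
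are at least $R'/2$ apart. So they contribute at most $2l/R'$ to the sum.
Comparing areas of disjoint unit disks shows that the sum has $O(le^n)$
terms with $n\leq r<n+1$. So the remaining points contribute
$O(le^{-R'/4})$. Therefore $|d\log l/ds|\precmul1/R$, and integrating in
$s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose $w(\s)<\infty$. By Proposition~\ref{prop:main} and
Lemma~\ref{lem:small}, there are absolute constants such that
\begin{equation}\label{eqn:local}
d_L(\s,\tau)\leq\frac c{w(\s)}\quad\Longrightarrow\quad
d_\T(\s,\tau)\leq C\,w(\s)\,d_L(\s,\tau)\leq1.
\end{equation}
Since $d_L\leq2d_\T$, this gives the upper bound for the $\limsup$. By
Lemma~\ref{lem:width}, $w$ is finite on all of $\T(S)$, and
$w\precmul w(\s)$ on the $d_L$--ball of radius $c/w(\s)$ about $\s$. So
\eqref{eqn:local} applies to every pair of points in a smaller ball, with a
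uniform constant. Hence the identity is a locally bi-Lipschitz
homeomorphism, and in particular the topologies agree.

For the lower bound, note that $d_\T/d_L\geq1/2$ always holds, so we may
assume that $w(\s)$ is large or infinite. Let $R<w(\s)$ be large. Either
$\s$ has a point of injectivity radius greater than $R$, or it has a
primitive closed geodesic shorter than $e^{-R}$. In the latter case the
geodesic is simple, and its lifts are at least $R$ apart by the collar
lemma. So Lemma~\ref{lem:disk} or Lemma~\ref{lem:twist} gives a path
starting at $\s$ with
$$d_\T(\s,\s_t)\succmul t,\qquad d_L(\s,\s_t)\precmul t/R
\qquad(0<t\leq1/32).$$
Letting $t\to0$ and then $R\to w(\s)$ proves the lower bound. If
$w(\s)=\infty$, we may instead fix $t=1/32$ and let $R\to\infty$. The
resulting points converge to $\s$ in $d_L$ but not in $d_\T$, so the
topologies differ.
\end{proof}

\subsection{Wide collars in the thick part}
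Let $S$ have finite type. We construct a surface in $\T_\ep(S)$ with a
collar of width comparable to $\log N$. We start with a long geodesic that
has a collar of definite width, and then pinch it.

\begin{lemma}\label{lem:long}
There is an absolute constant $r>0$ such that every $S$ carries a structure
$\tau$ with $\sys(\tau)\geq r$ and a simple closed geodesic $\gamma$ of
length $l\succmul|\chi(S)|$ whose $2r$--neighborhood is an embedded collar.
\end{lemma}

\begin{proof}
There are only finitely many $S$ with $|\chi(S)|\leq3$, so assume
$|\chi(S)|\geq4$. Choose $\gamma$ to separate $S$ into subsurfaces
$F_1,F_2$ whose Euler characteristics differ by at most $2$. Then
$|\chi(F_i)|\geq|\chi(S)|/4$. A maximal system of disjoint, non-isotopic,
essential arcs in $F_i$ with endpoints on $\gamma$ cuts $F_i$ into
$2|\chi(F_i)|$ pieces, each a hexagon or a once-punctured bigon.

Realize the pieces as right-angled hyperbolic polygons in which every arc
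has length $s_i$. A side on $\gamma$ then has length $s'$ in a hexagon and
$s''$ in a bigon, where
$$\cosh s'=\frac{\cosh s_i}{\cosh s_i-1},\qquad
\sinh\frac{s''}2\,\sinh\frac{s_i}2=1.$$
Both $s'$ and $s''$ decrease from $\infty$ to $0$ as $s_i$ increases.
Choose $s_i$ so that $\dd F_i$ has length $l=|\chi(S)|$. The average
contribution of a piece to this length lies in $[1/2,2]$, so $s_i\mul1$.
Glue $F_1$ to $F_2$ to obtain $\tau$.

The pieces belong to a compact family that does not depend on $S$. Their
sides on $\gamma$ therefore have disjoint neighborhoods of definite width.
These fit together to form a collar, because the arcs are perpendicular to
$\gamma$. A sufficiently short systole would be simple and disjoint from
$\gamma$, and it would have to cross one of the arcs. Its standard collar
is disjoint from $\gamma$, so the half-width of that collar would be at
most $s_i$. This bounds $\sys(\tau)$ from below.
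\end{proof}

\begin{lemma}\label{lem:pinch}
Let $\tau,\gamma,l$ be as in Lemma~\ref{lem:long}. There is an absolute
constant $\ep_0\in(0,1/4]$ such that, for every $\ep\leq\ep_0$, some
$\s\in\T_\ep(S)$ satisfies
$$l_\s(\gamma)=\ep,\qquad K(\s,\tau)\precmul l/\ep,$$
and the distinct lifts of the $\s$--geodesic $\gamma$ are at distance
$\succmul\log N$ from one another.
\end{lemma}

\begin{proof}
The $r$--neighborhood of $\gamma$ in $\tau$ has the metric
$d\rho^2+l^2\cosh^2\!\rho\,d\phi^2$, where $|\rho|\leq r$ and
$\phi\in\RR/\mathbb Z$. For $k\in(\tanh r,1]$, replace it by the collar
$$d\rho^2+l_k^2\cosh^2(k\rho)\,d\phi^2,\qquad|\rho|\leq r_k,$$
where $r_k$ and $l_k$ are defined by
$$k\tanh(kr_k)=\tanh r,\qquad l_k\cosh(kr_k)=l\cosh r.$$
These conditions match the length and the geodesic curvature of the
boundary circles. The resulting metric $g_k$ is $C^{1,1}$ and piecewise
smooth, with curvature $\kappa\in[-1,-\tanh^2r]$.

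Let $\s^k=e^{2v}g_k$ be the hyperbolic metric in its conformal class. Then
the Laplacian of $v$ is $\kappa+e^{2v}$, and $v\to0$ at the punctures. By
the maximum principle (the Ahlfors--Schwarz lemma),
\begin{equation}\label{eqn:schwarz}
\tanh r\leq e^v\leq1.
\end{equation}
The core of the new collar is the $g_k$--shortest curve in its class, so
$l_{\s^k}(\gamma)\mul l_k$. As $k$ decreases from $1$ to $\tanh r$, the
length $l_{\s^k}(\gamma)$ therefore varies continuously from $l$ to $0$.
Choose $k$ so that it equals $\ep$, and put $\s=\s^k$.

Consider a closed geodesic of $\s$ that is not a power of $\gamma$. Either
it misses the new collar, or it crosses one of the two unchanged bands of
width $r$ adjacent to that collar. In both cases its $g_k$--length is at
least $r$. By \eqref{eqn:schwarz}, $\s\in\T_\ep(S)$ provided that
$\ep_0\leq r\tanh r$.

The new collar has modulus
$$m_k=\frac1{kl_k}\int_{-kr_k}^{kr_k}\frac{dx}{\cosh x}.$$
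Since $kr_k\geq r$ and $l_k\leq l$, we have $m_k\geq m_1\mul1/l$. Since the
collar embeds in the annular cover of $\s$ associated to $\gamma$, we also
have $m_k\leq\pi/\ep$. Stretching the old collar onto the new one, linearly
in conformal coordinates, gives $K(\s,\tau)\leq m_k/m_1\precmul l/\ep$.

Finally, $r_k\geq\log(l/l_k)\succadd\log N$, and distinct lifts of the core
are at least $2r_k$ apart in $g_k$. By \eqref{eqn:schwarz}, these lifts are
quasi-geodesics for $\s$ with absolute constants. So they lie within a
bounded distance of the lifts of the $\s$--geodesic $\gamma$. The latter
are therefore at least $c\log N-C$ apart. They are also at least $1$ apart,
by the collar lemma, and the two bounds together prove the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $\s,\tau$ as in Lemma~\ref{lem:pinch}. Both lie in $\T_\ep(S)$, and
$$d_L(\s,\tau)\geq\log(l/\ep),\qquad
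d_\T(\s,\tau)\precadd\tfrac12\log(l/\ep).$$
Since $l/\ep\succmul N$, this proves the second statement.

For the first, twist $\s$ along $\gamma$. Closed geodesics that do not
cross $\gamma$ keep their lengths, and those that do have length at least
$1$. So $\s_t\in\T_\ep(S)$ for all $t$. By Lemma~\ref{lem:twist} with
$R\succmul\log N$,
$$\sinh d_\T(\s,\s_t)\succmul t\geq R\,\big(e^{d_L(\s,\s_t)}-1\big)
\succmul\log N\,\sinh d_L(\s,\s_t).$$
The function $d_L(\s,\s_t)$ is continuous and vanishes at $t=0$. It is
unbounded by \eqref{eqn:A1}, because $d_\T(\s,\s_t)\to\infty$. So it takes
every value $d>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:best}]
The first formula follows from \eqref{eqn:A2} and the second statement of
Theorem~\ref{thm:sharp}. For $A\geq1$ and $x\geq0$, both $\sinh(x+\log A)$
and $\sinh(Ax)$ are at least $A\sinh x$. So \eqref{eqn:A1} gives the upper
bounds in the other two formulas. The lower bounds follow from the first
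statement of Theorem~\ref{thm:sharp}, with $d=1$ and with $d\to0$,
respectively.
\end{proof}

\end{document}
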